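\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\BS}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Tl}{\mathcal{T}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Su}{\mathcal{P}}
\newcommand{\Ly}{\mathcal{G}}
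\newcommand{\dd}{\mathsf{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Magnetized liquid drops]{Ground states and nonlinear stability of magnetized drops for the incompressible ideal MHD equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a three-dimensional drop of perfectly conducting incompressible liquid, surrounded by field-free vacuum and subject to surface tension, can carry a magnetic field in nonlinearly stable equilibrium. For every volume and every nonzero magnetic helicity, the sum of the surface and magnetic energies attains its minimum among all sets of finite perimeter and all solenoidal fields supported in them. No container, symmetry or topological restriction is imposed. The minimizers are force-free weak equilibria, and they form a stable set for the free boundary ideal magnetohydrodynamics equations. When the helicity is small compared with the product of surface tension and volume, the minimizer is unique up to rigid motions and is a smooth, axisymmetric, oblate drop containing a spheromak field. In this range the energy excess of an arbitrary competitor is comparable to its squared distance from the minimizer. This gives a stability estimate for general three-dimensional perturbations whose constant does not depend on time.
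\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
A drop of inviscid, perfectly conducting liquid in a field-free vacuum is governed by the free boundary ideal magnetohydrodynamics (MHD) equations
\begin{equation}\label{e:mhd}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla p=B\cdot\nabla B, & \text{in } \Omega_t,\\
\partial_t B+v\cdot\nabla B=B\cdot\nabla v, & \text{in } \Omega_t,\\
\dive v=0,\quad \dive B=0, & \text{in } \Omega_t,\\
B\cdot\nu=0,\quad p=\sigma\kappa,\quad V=v\cdot\nu, & \text{on } \partial\Omega_t.
\end{cases}
\end{equation}
Here $\Omega_t\subset\R^3$ is the bounded region filled by the liquid, $v$ is the velocity, $B$ is the magnetic field and $p$ is the total pressure. The surface has outer normal $\nu$, normal speed $V$ and mean curvature $\kappa$, with $\kappa=2$ on the unit sphere. The constant $\sigma>0$ is the surface tension. A \emph{force-free equilibrium} is a time-independent solution with $v=0$ and
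\begin{equation}\label{e:equil}
\curl B=\lambda B\ \text{ in }\Omega,\qquad B\cdot\nu=0,\quad \sigma\kappa=p_0+\tfrac12|B|^2\ \text{ on }\partial\Omega,
\end{equation}
for constants $\lambda\ne0$ and $p_0$. Its total pressure is $p_0+\frac12|B|^2$.

Without a magnetic field, the round drop is stable by the isoperimetric inequality. This paper answers the corresponding question for a magnetized drop: system \eqref{e:mhd} has equilibria with $B\ne0$ that minimize the energy and are nonlinearly stable. We obtain them by solving Woltjer's variational problem with the domain as an unknown.

\subsection{Energy and helicity of a drop with a rough boundary}
We normalize $\sigma=1$ and fix the volume to be $4\pi/3$, that of the unit ball $\Bl$. Fields defined in a drop are extended by zero, and $\|\cdot\|$ denotes the norm of $L^2(\R^3)$. Let $\St$ be the set of pairs $(E,B)$ such that
\begin{equation*}
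|E|=\tfrac{4\pi}{3},\quad P(E)<\infty,\quad B\in L^2(\R^3;\R^3),\quad \dive B=0\text{ in }\R^3,\quad B=0\text{ a.e. outside }E,
\end{equation*}
where $P$ is the perimeter. The condition $B\cdot\nu=0$ is contained in the divergence constraint. The set $E$ may be unbounded or disconnected, and may have any number of handles and cavities. The potential energy and the magnetic helicity are
\begin{equation*}
\En(E,B)\coloneqq P(E)+\tfrac12\|B\|^2,\qquad \Hel(B)\coloneqq\int_{\R^3}B\cdot\BS B\,dx,
\end{equation*}
where $\BS=\curl(-\Delta)^{-1}$ is the Biot--Savart operator. We call a minimizer of
\begin{equation}\label{e:min}
e(h)\coloneqq\inf\{\En(E,B):(E,B)\in\St,\ \Hel(B)=h\}
\end{equation}
a \emph{ground state of helicity $h$}. A reflection changes the sign of $\Hel$, so we take $h>0$. By scaling, a drop with surface tension $\sigma$, volume $\frac{4\pi}{3}R^3$ and helicity $H$ corresponds to $h=H/(\sigma R^3)$.

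\subsection{Distance to an equilibrium}
Let $(\Omega_*,B_*)$ be a smooth equilibrium, let $\xi$ be a unit vector field extending the normal of $\partial\Omega_*$, and let $W$ be a Lipschitz extension of $B_*|_{\Omega_*}$ to $\R^3$. The extensions that we use are fixed in Section \ref{s:smooth}. For $(E,B)\in\St$, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, we put
\begin{equation*}
\Tl(E)\coloneqq\frac12\int_{\partial^*E}|\nu_E-\xi|^2dS,\qquad
\Ds(E)\coloneqq\int_{E\sd\Omega_*}\min\{1,\dist(x,\partial\Omega_*)\}\,dx,
\end{equation*}
and
\begin{equation}\label{e:rel}
\Rel(E,B)\coloneqq\Tl(E)+\Ds(E)+\int_E|B-W|^2dx,\qquad \dd(E,B)^2\coloneqq\inf_g\Rel(gE,g_*B).
\end{equation}
The infimum is over rigid motions $g$, which are always understood to preserve orientation. For the equilibria of Theorem \ref{t:2}, Lemmas \ref{l:thin} and \ref{l:error} show that
\begin{equation}\label{e:controls}
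|E\sd\Omega_*|^2+\|B-B_*\|_{L^2(E\cap\Omega_*)}^2\le C\Rel,\qquad \|B-B_*\|^2\le C\big(\Rel+h\Rel^{1/2}\big).
\end{equation}

\subsection{Main results}
The first theorem holds for every value of the helicity.

\begin{theorem}\label{t:1}
Let $h>0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A ground state of helicity $h$ exists. If $(E_n,B_n)\in\St$, $\Hel(B_n)\to h$ and $\limsup\En(E_n,B_n)\le e(h)$, then, after translations and along a subsequence,
\begin{equation}\label{e:conv}
|E_n\sd E|+|P(E_n)-P(E)|+\|B_n-B\|\to0
\end{equation}
for some ground state $(E,B)$ of helicity $h$.
\item If $(E,B)$ is a ground state of helicity $h$, then $E$ is open after a modification on a null set, and $B$ is real analytic in $E$ with $\curl B=\lambda B$, where $\lambda=\|B\|^2/h$. The pressure balance in \eqref{e:equil} holds weakly: there is $p_0\in\R$ such that
\begin{equation}\label{e:weak}
\int_{\partial^*E}(I-\nu_E\otimes\nu_E):\nabla X\,dS+\int_E\Big(B\otimes B-\big(p_0+\tfrac12|B|^2\big)I\Big):\nabla X\,dx=0
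\end{equation}
for all $X\in C_c^\infty(\R^3;\R^3)$.
\end{enumerate}
\end{theorem}

For small helicity we determine the ground state. Let $\lambda_0\approx4.4934$ be the first positive root of $\tan\lambda=\lambda$.

\begin{theorem}\label{t:2}
There are absolute constants $h_0>0$ and $C\ge1$ such that the following holds for $0<h\le h_0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The ground state $(\Omega_*,B_*)$ of helicity $h$ is unique up to rigid motions. It is a solution of \eqref{e:equil} that is $C^\infty$ up to the boundary, and $\Omega_*$ is strictly convex. In suitable coordinates, $\Omega_*$ and $B_*$ are invariant under rotations about the $x_3$-axis, and
\begin{equation}\label{e:shape}
\partial\Omega_*=\{(1+\phi(\omega))\omega:\omega\in\Sp\},\qquad \phi(\omega)=-\frac{\lambda_0h}{64\pi}(3\omega_3^2-1)+O(h^2)\ \text{ in }C^3(\Sp).
\end{equation}
\item Every $(E,B)\in\St$ with $\Hel(B)=h$ satisfies
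\begin{equation}\label{e:quant}
C^{-1}\dd(E,B)^2\le\En(E,B)-e(h)\le C\,\dd(E,B)^2.
\end{equation}
\end{enumerate}
\end{theorem}

By a \emph{classical solution} of \eqref{e:mhd} we mean one in which $\partial\Omega_t$ is a $C^2$ family of embedded closed surfaces, and $v,B\in C^2$ and $p\in C^1$ up to the boundary.

\begin{theorem}\label{t:3}
Consider classical solutions of \eqref{e:mhd} with $\sigma=1$ and $|\Omega_0|=4\pi/3$, defined on any interval $[0,T)$ with $T\le\infty$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every $h>0$ and $\eta>0$ there is $\delta=\delta(h,\eta)>0$ with the following property. If
\[
|\Hel(B_0)-h|<\delta,\qquad \tfrac12\|v_0\|^2+\En(\Omega_0,B_0)<e(h)+\delta,
\]
then for each $t\in[0,T)$ there is a ground state $(E',B')$ of helicity $h$ such that
\[
\|v(t)\|+|\Omega_t\sd E'|+|P(\Omega_t)-P(E')|+\|B(t)-B'\|<\eta.
\]
\item Let $0<h\le h_0$, let $\dd$ be the distance to the drop of Theorem \ref{t:2}, and set $\dd_0=\dd(\Omega_0,B_0)$. Then, with an absolute constant $C$ and with no condition on $\Hel(B_0)$,
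\begin{equation}\label{e:stab}
\sup_{0\le t<T}\Big(\|v(t)\|^2+\dd(\Omega_t,B(t))^2\Big)\le C\Big(\|v_0\|^2+\dd_0^2+\frac{\dd_0^4}{h}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{t:3} controls a solution for as long as it exists and does not assert global regularity. Its proof uses only that volume and helicity are conserved and that the total energy does not exceed its initial value. It therefore applies to any weak continuation in $\St$ with these properties. For $h>h_0$, we do not prove that ground states are unique or that their boundaries are smooth.
\end{remark}

\subsection{History and background}
Woltjer \cite{Wol} observed that a field of least energy at fixed helicity is an eigenfield of the curl, and Taylor \cite{Tay} made this the basis of his theory of plasma relaxation. In a fixed domain the minimization is well understood \cite{Arn,LA}. In a ball the minimizer is the spheromak \cite{CK,CDGT2}, whose linear stability in nearly spherical configurations was examined by Rosenbluth and Bussac \cite{RB}. For the deduction of nonlinear stability from helicity conservation when there is no free surface, see Abe \cite{Abe}.

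Cantarella, DeTurck, Gluck and Teytel \cite{CDGT1} let the domain vary at fixed volume, which is problem \eqref{e:min} without the perimeter. They showed that the boundary of a smooth optimal domain would have to consist of tori, so the ball is not optimal. Further obstructions are given in \cite{Ger2}. Existence results for this problem and for the closely related first curl eigenvalue have required a geometric restriction on the competitors: convexity or uniform H\"older regularity \cite{EGP}, or a uniform ball condition \cite{Ger1}.

For the evolution problem, a priori estimates without surface tension are due to Hao and Luo \cite{HL}, and local well-posedness with surface tension is treated in \cite{GLZ,LX}. Rigidity of planar free boundary equilibria is studied in \cite{CDG}. Toroidal free boundary equilibria supported by external currents are constructed in \cite{ELP}.

The closest earlier work is the recent paper of Hao \cite{Hao}, which identifies the static solutions of \eqref{e:mhd} with the critical points of $\En$ under volume-preserving deformations that transport the field. It constructs smooth minimizers in the plane. In three dimensions it obtains a relaxed minimizer under the hypothesis that a minimizing sequence stays in a fixed ball, and the only equilibrium it exhibits is the ball with $B=0$. We know of no earlier three-dimensional equilibrium of \eqref{e:mhd} with $B\neq0$ that has been shown to minimize the energy or to be nonlinearly stable.

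\subsection{Novelties and structure of the paper}
There are three points to overcome.
\begin{enumerate}[label=\alph*)]
\item A minimizing sequence may split into pieces that drift apart. We move all the helicity into the piece that stores it most cheaply, and then enlarge this piece to the full volume. The enlargement costs less area than the discarded pieces had, and it requires no change of the field.
\item Removing even a small part of a drop may cut a flux tube. Thus a ground state is not evidently an almost minimizer of the perimeter, and the regularity theory often used for perturbed isoperimetric problems, as in \cite{KM}, is not available. The difficulty is real in related models: for charged conducting drops, rough competitors destroy existence at every charge \cite{GNR}. We avoid regularity theory by constructing a smooth candidate and comparing it directly with all of $\St$. The comparison rests on an exact identity, Lemma \ref{l:identity}, obtained from an extension $W$ of $B_*$ that has no current outside $\Omega_*$ or on its surface.
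\item The $L^2$ norm of $B-B_*$ is too large to be controlled by the energy, because displacing the surface by $\delta$ changes the field on a set of measure of order $\delta$ at an energy cost of order $\delta^2$. We show that the helicity of this part of the perturbation is nevertheless quadratically small, owing to a cancellation in the Biot--Savart kernel.
\end{enumerate}

Several tools come from earlier work. The compactness argument and its use for stability follow the scheme of Lions \cite{Lio} and Cazenave and Lions \cite{CL}. The surface energy is estimated with the strong quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}, which Julin \cite{Jul} used in a similar way for a Coulomb perturbation. Relative energies of the form \eqref{e:rel} appear in the weak--strong uniqueness theory of Fischer and Hensel \cite{FH}. The density argument in Proposition \ref{p:EL} is the one for perimeter supersolutions in \cite{DV}.

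Section \ref{s:formulas} collects the properties of the helicity. Section \ref{s:compact} treats minimizing sequences, and Section \ref{s:smooth} constructs the smooth drop. The surface energy is estimated in Section \ref{s:surface} and the magnetic error terms in Section \ref{s:error}. The main theorems are proved in Section \ref{s:close}, and Section \ref{s:discuss} contains some consequences. The quoted results are stated in the appendix. For sets of finite perimeter we refer to \cite{Mag}.

\section{Formulas for the helicity}\label{s:formulas}

We write $\Bl_r(x)$ for a ball, $\Bl_r=\Bl_r(0)$, and $\chi_E$ for the indicator function of $E$. Let $f,g\in L^2(\R^3;\R^3)$ vanish outside sets of finite measure; they need not be solenoidal. The bilinear form
\begin{equation}\label{e:kernel}
\Hel(f,g)\coloneqq\int f\cdot\BS g\,dx=\frac1{4\pi}\iint\big(f(x)\times g(y)\big)\cdot\frac{x-y}{|x-y|^3}\,dx\,dy
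\end{equation}
is symmetric, and we write $\Hel(f)=\Hel(f,f)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{e:HLS}
|\Hel(f,g)|\le C\|f\|_{L^{3/2}}\|g\|_{L^{3/2}},\qquad \|f\|_{L^{3/2}}\le|\{f\ne0\}|^{1/6}\|f\|.
\end{equation}
Since $f\in L^{6/5}\cap L^2$, we have $\BS f\in H^1(\R^3)$ and $\|\nabla\BS f\|\le\|f\|$. In particular, $\BS$ is compact as an operator on $L^2(\Bl_R)$. We call $f$ \emph{admissible} if in addition $\dive f=0$ in $\R^3$, in which case $\curl\BS f=f$. For an orientation-preserving diffeomorphism $\Psi$, we set
\[
\Psi_*f\coloneqq\Big(\frac{D\Psi\,f}{\det D\Psi}\Big)\circ\Psi^{-1}.
\]

\begin{lemma}\label{l:hel}
The helicity has the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $f,g$ are admissible, $A\in L^2(\R^3)$ and $\curl A=g$, then $\Hel(f,g)=\int f\cdot A\,dx$.
\item Let $\Psi$ be a rigid motion, a dilation, or a $C^2$ diffeomorphism equal to the identity outside a compact set. If $f$ is admissible, then so is $\Psi_*f$, and $\Hel(\Psi_*f)=\Hel(f)$.
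\item Suppose that $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$ in $L^2$, and that $f_n,g_n$ vanish outside sets $E_n$ with $|E_n\sd E|\to0$ and $|E|<\infty$. Then $\Hel(f_n,g_n)\to\Hel(f,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the field $A-\BS g\in L^2(\R^3)$ is curl-free, hence orthogonal to $f$. In (2), the field $A=(D\Psi^{-\top}\BS f)\circ\Psi^{-1}$ belongs to $L^2$ and satisfies $\curl A=\Psi_*f$. The claim follows from (1) and a change of variables. In (3), the parts of $f_n,g_n$ outside $\Bl_R$ are small in $L^{3/2}$ for large $R$ and $n$, by \eqref{e:HLS}. On $\Bl_R$ we use the compactness of $\BS$.
\end{proof}

\begin{lemma}\label{l:cons}
Along a classical solution of \eqref{e:mhd} with $\sigma=1$, the quantities $|\Omega_t|$, $\Hel(B(t))$ and $\frac12\|v(t)\|^2+\En(\Omega_t,B(t))$ are constant.
\end{lemma}
\begin{proof}
Let $\Psi_t$ be the flow of a compactly supported $C^2$ extension of $v$. Then $\Omega_t=\Psi_t(\Omega_0)$ and $\det D\Psi_t=1$ in $\Omega_0$, so the volume is constant. The induction equation gives $B(t)=(\Psi_t)_*B_0$, and Lemma \ref{l:hel}(2) applies. Finally, since $B\cdot\nu=0$,
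\[
\frac{d}{dt}\frac12\int_{\Omega_t}\big(|v|^2+|B|^2\big)dx=\int_{\Omega_t}\dive\big((v\cdot B)B-pv\big)dx=-\int_{\partial\Omega_t}\kappa V\,dS=-\frac{d}{dt}P(\Omega_t).\qedhere
\]
\end{proof}

\section{Compactness of minimizing sequences}\label{s:compact}

We first record that the helicity is additive when a sequence of drops splits.

\begin{lemma}\label{l:split}
Let $B_n$ be admissible fields vanishing outside sets $E_n$, and let $|E_n|+P(E_n)+\|B_n\|$ be bounded. Along a subsequence, there are at most countably many sequences $(x_n^j)_n$ in $\R^3$ such that $E_n-x_n^j\to E^j$ locally in measure and $B_n(\cdot+x_n^j)\rightharpoonup B^j$ in $L^2$. Each $B^j$ is admissible and vanishes outside $E^j$, and
\begin{align}
&\sum_j|E^j|=\lim|E_n|,&&\sum_jP(E^j)\le\liminf P(E_n),\label{e:split1}\\
&\sum_j\Hel(B^j)=\lim\Hel(B_n),&&\sum_j\|B^j\|^2\le\liminf\|B_n\|^2.\label{e:split2}
\end{align}
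\end{lemma}
\begin{proof}
Cover $E_n$, up to a null set, by distinct unit lattice cubes $Q_{n,1},Q_{n,2},\dots$, ordered so that $m_{n,i}=|E_n\cap Q_{n,i}|$ is nonincreasing in $i$. The Sobolev inequality in each cube gives $\sum_im_{n,i}^{2/3}\le C(P(E_n)+|E_n|)\le C$. Since $m_{n,N}\le C/N$,
\begin{equation}\label{e:tail}
\sum_{i>N}m_{n,i}\le Cm_{n,N}^{1/3}\le CN^{-1/3}.
\end{equation}
Pass to a subsequence along which, for every pair $i,i'$, the difference of the centers of $Q_{n,i}$ and $Q_{n,i'}$ is either eventually constant or tends to infinity. The first alternative is an equivalence relation. Choose one index in each class and let $x_n^j$ be the corresponding center. The local limits $E^j,B^j$ exist along a diagonal subsequence, and the constraints on $B^j$ pass to the limit. By \eqref{e:tail}, for each $\eta>0$,
\begin{equation}\label{e:tight}
\limsup_n\Big|E_n\setminus\bigcup_{j\le J}\Bl_R(x_n^j)\Big|\le\eta
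\end{equation}
for all sufficiently large $J$ and $R$. The balls in \eqref{e:tight} move infinitely far apart. This proves the volume identity and, by lower semicontinuity, the two inequalities.

Let $f_n^j=\chi_{\Bl_R(x_n^j)}B_n$. By \eqref{e:HLS} and \eqref{e:tight},
\[
\limsup_n\Big|\Hel(B_n)-\Hel\Big(\sum_{j\le J}f_n^j\Big)\Big|\le C\eta^{1/6}.
\]
The terms $\Hel(f_n^j,f_n^k)$ with $j\ne k$ tend to zero by \eqref{e:kernel}, and $\Hel(f_n^j)\to\Hel(\chi_{\Bl_R}B^j)$. The series $\sum_j\Hel(B^j)$ converges absolutely, since $|\Hel(B^j)|\le C\|B^j\|^2$. We let $R\to\infty$, then $J\to\infty$, and then $\eta\to0$.
\end{proof}

Let $c_*=(36\pi)^{1/3}$, so that $P(F)\ge c_*|F|^{2/3}$ for sets of finite measure, with equality for balls.

\begin{lemma}\label{l:enlarge}
Let $0<|E|<\infty$, $P(E)<\infty$ and $m>0$. There is $F\supset E$ with $|F|=|E|+m$ and $P(F)<P(E)+c_*m^{2/3}$.
\end{lemma}
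\begin{proof}
Choose a ball $Q$ centered at a density point of $E$ with $|Q\setminus E|=m$. Then $a=|Q\cap E|>0$, and $F=E\cup Q$ satisfies
\[
P(F)\le P(E)+P(Q)-P(E\cap Q)\le P(E)+c_*\big((a+m)^{2/3}-a^{2/3}\big)<P(E)+c_*m^{2/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:compact}
Statement {\rm(1)} of Theorem \ref{t:1} holds.
\end{proposition}
\begin{proof}
The ball with a multiple of the spheromak field shows that $e(h)<\infty$. Let $(E_n,B_n)$ be as in the statement, for instance a minimizing sequence, and apply Lemma \ref{l:split}. Put $\mu_j=\Hel(B^j)/\|B^j\|^2$, with $\mu_j=0$ if $B^j=0$. Some $\mu_j$ is positive, and $|\mu_j|\le C|E^j|^{1/3}$ by \eqref{e:HLS}. As the volumes are summable, there is a largest one, say $\mu_1>0$. The field $\tilde B=(h/\Hel(B^1))^{1/2}B^1$ has helicity $h$, and
\[
\|\tilde B\|^2=\frac h{\mu_1}=\sum_j\frac{\mu_j}{\mu_1}\|B^j\|^2\le\sum_j\|B^j\|^2.
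\]
Suppose that $m=\sum_{j\ne1}|E^j|>0$. Lemma \ref{l:enlarge} gives $F\supset E^1$ of volume $4\pi/3$ with
\[
P(F)<P(E^1)+c_*m^{2/3}\le P(E^1)+\sum_{j\ne1}c_*|E^j|^{2/3}\le\sum_jP(E^j).
\]
Then $(F,\tilde B)\in\St$ and $\En(F,\tilde B)<e(h)$ by \eqref{e:split1} and \eqref{e:split2}, which is impossible.

Hence $|E^1|=4\pi/3$ and $B^j=0$ for $j\ne1$. It follows that $|(E_n-x_n^1)\sd E^1|\to0$ and $\Hel(B^1)=h$. Thus
\[
e(h)\le\En(E^1,B^1)\le\liminf\En(E_n,B_n)\le\limsup\En(E_n,B_n)\le e(h).
\]
Both terms of the energy are lower semicontinuous, so each of them converges. This gives \eqref{e:conv}.
\end{proof}

\begin{proposition}\label{p:EL}
Statement {\rm(2)} of Theorem \ref{t:1} holds.
\end{proposition}
\begin{proof}
A dilation by $\rho$ preserves the helicity, multiplies the perimeter by $\rho^2$ and divides the magnetic energy by $\rho$. Therefore, if $\tilde B$ is admissible, has helicity $h$ and vanishes outside a set $F$ of finite measure, then
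\begin{equation}\label{e:dilate}
\En(E,B)\le\rho^2P(F)+\frac1{2\rho}\|\tilde B\|^2,\qquad\rho=\Big(\frac{|E|}{|F|}\Big)^{1/3}.
\end{equation}

\textbf{Step 1.} We show that $E$ may be taken open. For $F\supset E$ and $\tilde B=B$, inequality \eqref{e:dilate} yields $P(E)\le P(F)+\Lambda|F\setminus E|$ with $\Lambda=\|B\|^2/(6|E|)$. Take $F=E\cup\Bl_r(x)$ and put $m(r)=|\Bl_r(x)\setminus E|$. For almost every $r$ we obtain $P(E;\Bl_r(x))\le m'(r)+\Lambda m(r)$, and hence
\[
c_*m^{2/3}\le P(\Bl_r(x)\setminus E)=P(E;\Bl_r(x))+m'\le2m'+\Lambda m.
\]
For small $r$ the last term is absorbed on the left. If $m(r)>0$ for all $r>0$, integration gives $m(r)\ge cr^3$ for small $r$, and $x$ is not a density point of $E$. So the open set of those $x$ for which $m(r)=0$ for some $r>0$ agrees with $E$ almost everywhere.

\textbf{Step 2.} The field $B$ maximizes $\Hel(f)/\|f\|^2$ among nonzero admissible fields vanishing outside $E$. Hence $\int B\cdot f\,dx=\lambda\Hel(B,f)$ for all such $f$. Choosing $f=\curl A$ with $A\in C_c^\infty(E;\R^3)$ and using Lemma \ref{l:hel}(1), we find $\curl B=\lambda B$ in $E$. Then $\Delta B=-\lambda^2B$, and $B$ is analytic in $E$.

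\textbf{Step 3.} Let $\Psi_s=\mathrm{id}+sX$, and take $F=\Psi_s(E)$ and $\tilde B=(\Psi_s)_*B$ in \eqref{e:dilate}. Equality holds at $s=0$, and $\|\tilde B\|^2=\int|D\Psi_sB|^2/\det D\Psi_s\,dx$. Differentiation at $s=0$ gives \eqref{e:weak}, with $p_0=(2P(E)-\frac12\|B\|^2)/(3|E|)$.
\end{proof}

\section{Construction of the smooth drop}\label{s:smooth}

From now on, $C$ and $c$ denote positive absolute constants. Let $U_a$, $a\in\R^3$, be the spheromak fields of Lemma \ref{l:ball}, and let $U=U_{e_3}$. Fix $\alpha\in(0,1)$ and $\vartheta\in C_c^\infty((\frac12,2))$ with $\vartheta(1)=1$. A height function $\phi$ that is small in $C^{3,\alpha}(\Sp)$ defines a diffeomorphism of $\R^3$ by
\[
\Phi(x)=\big(1+\vartheta(|x|)\phi(x/|x|)\big)x,\qquad J=\det D\Phi.
\]

\begin{proposition}\label{p:smooth}
For all sufficiently small $h>0$, there is an axisymmetric solution $(\Omega_*,B_*,\lambda,p_0)$ of \eqref{e:equil}, smooth up to the boundary, such that $(\Omega_*,B_*)\in\St$ and $\Hel(B_*)=h$. The domain $\Omega_*=\Phi(\Bl)$ is strictly convex and symmetric about the origin, and \eqref{e:shape} holds. With $\eps\coloneqq\|B_*\|^2$, we have $\eps=\lambda h$ and
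\begin{equation}\label{e:small}
\|\Phi-\mathrm{id}\|_{C^3}+|\lambda-\lambda_0|+|p_0-2|\le Ch,\qquad\|B_*\|_{C^2(\overline{\Omega_*})}\le Ch^{1/2}.
\end{equation}
Moreover, $\eps^{-1/2}B_*\to U$ in $L^2(\R^3)$ as $h\to0$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We transfer the problem to the ball. We seek $B_*=\eps^{1/2}\Phi_*w$, where $w$ is solenoidal in $\Bl$ and tangent to $\Sp$. Put $N_\phi=J^{-1}D\Phi^\top D\Phi$, and let $\kappa[\phi]$ be the mean curvature of $\Phi(\Sp)$, regarded as a function on $\Sp$. The equations become
\begin{align}
\kappa[\phi]-p_0-\frac{\eps}{2J^2}|D\Phi\,w|^2&=0\ \text{ on }\Sp,& |\Phi(\Bl)|&=\frac{4\pi}3,\label{e:ift1}\\
\curl(N_\phi w)-\lambda w&=0\ \text{ in }\Bl,&\int_\Bl w\cdot N_\phi w\,dx&=1.\label{e:ift2}
\end{align}
Let $G$ be the group of rotations $g$ with $ge_3=\pm e_3$. We restrict to functions invariant under $G$ and to fields satisfying $g_*w=\pm w$ with the same sign. In this class, we take $\phi\in C^{3,\alpha}(\Sp)$ and $w\in C^{2,\alpha}(\overline\Bl)$. The first equation in \eqref{e:ift1} takes values in $C^{1,\alpha}(\Sp)$, and the first equation in \eqref{e:ift2} in the solenoidal fields of class $C^{1,\alpha}(\overline\Bl)$, again with these symmetries. The resulting map is smooth. For $\eps=0$ there is the solution $(\phi,p_0,w,\lambda)=(0,2,U,\lambda_0)$.

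\textbf{Step 2.} We show that the linearization at this point is invertible. It is triangular, because \eqref{e:ift1} does not involve $(w,\lambda)$ when $\eps=0$. The first diagonal block is
\[
(\dot\phi,\dot p)\mapsto\Big(-(\Delta_{\Sp}+2)\dot\phi-\dot p,\ \int_{\Sp}\dot\phi\,dS\Big).
\]
It is invertible, since no nonzero spherical harmonic of degree one is invariant under $G$. The second block is
\[
(\dot w,\dot\lambda)\mapsto\Big(\curl\dot w-\lambda_0\dot w-\dot\lambda U,\ 2\int_\Bl\dot w\cdot U\,dx\Big).
\]
By Lemma \ref{l:divcurl}, it is a compact perturbation of an isomorphism, so it suffices to prove injectivity. Let $(\dot w,\dot\lambda)$ lie in the kernel. Then $f=\curl\dot w=\lambda_0\dot w+\dot\lambda U$, extended by zero, is admissible. Both $\dot w-\BS f$ and $U-\lambda_0\BS U$ are gradients in $\Bl$, and therefore
\[
0=\int_\Bl\dot w\cdot U\,dx=\Hel(f,U)=\frac1{\lambda_0}\int_\Bl f\cdot U\,dx=\frac{\dot\lambda}{\lambda_0}.
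\]
Thus $\dot w=U_a$ for some $a$. The symmetry forces $a\in\R e_3$, and orthogonality to $U$ gives $\dot w=0$.

\textbf{Step 3.} The implicit function theorem gives a solution depending smoothly on $\eps$. Since $B_*-\lambda\BS B_*$ is a gradient in the simply connected domain $\Omega_*$, we have $\eps=\lambda\Hel(B_*)$. Hence $h=\eps/\lambda$ may be used as the parameter. The bounds \eqref{e:small}, the convexity and the convergence follow. A $G$-invariant function on $\Sp$ is even, so $\Omega_*=-\Omega_*$.

Differentiating \eqref{e:ift1} at $\eps=0$ and using \eqref{e:trace}, we obtain
\[
-(\Delta_{\Sp}+2)\dot\phi-\dot p=\tfrac12|U|^2=\frac1{8\pi}-\frac{3\omega_3^2-1}{16\pi},\qquad\int_{\Sp}\dot\phi\,dS=0.
\]
Thus $\dot\phi=-(3\omega_3^2-1)/(64\pi)$, which proves \eqref{e:shape}. Finally, if $\partial\Omega_*\in C^{k,\alpha}$ with $k\ge3$, then $B_*\in C^{k-1,\alpha}(\overline{\Omega_*})$ by Lemma \ref{l:divcurl}. The equation for $\kappa$ then gives $\partial\Omega_*\in C^{k+1,\alpha}$. By induction the solution is smooth.
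\end{proof}

We now fix the extensions in \eqref{e:rel}. The extension of the normal is
\begin{equation}\label{e:xi}
\xi\coloneqq\frac{\nabla\varrho}{|\nabla\varrho|},\qquad\varrho(x)\coloneqq|\Phi^{-1}(x)|.
\end{equation}
It equals $x/|x|$ outside the annulus $\{\frac12<|x|<2\}$. On $\partial\Omega_*$ we have $\xi=\nu$ and $\dive\xi=\kappa$. The extension of the field is given by the next lemma.

\begin{lemma}\label{l:W}
There is a Lipschitz field $W\in L^2(\R^3)$ with $W=B_*$ in $\Omega_*$ and
\begin{equation}\label{e:W}
\curl W=\lambda B_*\ \text{ in }\R^3,\qquad\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty}\le Ch^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The distributional curl of $B_*$ in $\R^3$ is $\lambda B_*$ plus the surface current $B_*\times\nu$. Hence $\BS B_*$ is the sum of the Newtonian potential of a bounded, compactly supported density and of a single layer potential with a $C^1$ density. Both are bounded and Lipschitz on $\R^3$. Their norms are at most $Ch^{1/2}$ by \eqref{e:small}, since the surfaces $\partial\Omega_*$ are uniformly $C^3$-close to the sphere.

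In $\Omega_*$ we have $B_*-\lambda\BS B_*=\nabla q$ with $q(0)=0$, and $\|q\|_{W^{2,\infty}(\Omega_*)}\le Ch^{1/2}$. Extend $q$ to a compactly supported function with the same bound up to a constant, and set $W=\lambda\BS B_*+\nabla q$.
\end{proof}

For $(E,B)\in\St$, we decompose the perturbation of the field as
\begin{equation}\label{e:b}
b\coloneqq B-B_*=b_1+b_2,\qquad b_1\coloneqq\chi_E(B-W),\qquad b_2\coloneqq(\chi_E-\chi_{\Omega_*})W.
\end{equation}
Then $\Rel=\Tl+\Ds+\|b_1\|^2$. We also write $\En_*=\En(\Omega_*,B_*)$ and
\[
\Su(E)\coloneqq P(E)-P(\Omega_*)-\frac12\int(\chi_E-\chi_{\Omega_*})|W|^2dx.
\]

\begin{lemma}\label{l:identity}
Every $(E,B)\in\St$ satisfies
\begin{equation}\label{e:identity}
\En(E,B)-\En_*-\frac\lambda2\big(\Hel(B)-h\big)=\Su(E)+\frac12\|b_1\|^2-\frac\lambda2\Hel(b).
\end{equation}
\end{lemma}
\begin{proof}
Since $B$ vanishes outside $E$,
\[
\frac12\|B\|^2=\frac12\|b_1\|^2+\int B\cdot W\,dx-\frac12\int_E|W|^2dx.
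\]
By \eqref{e:W} and Lemma \ref{l:hel}(1),
\[
\int B\cdot W\,dx=\lambda\Hel(B,B_*)=\frac\lambda2\big(\Hel(B)+h-\Hel(b)\big).
\]
It remains to use $\lambda h=\|B_*\|^2=\int_{\Omega_*}|W|^2dx$.
\end{proof}

\section{Estimates for the surface energy}\label{s:surface}

In this section we prove that $\Su$ controls $\Tl+\Ds$ once the drop is centered. Fix $\zeta(x)=\theta(|x|)x$, where $\theta$ is smooth, equal to $1$ on $[0,2]$ and equal to $0$ on $[3,\infty)$. We call $E$ \emph{centered} if $\int_E\zeta\,dx=0$. This property is preserved by rotations about the origin, and $\Omega_*$ has it.

\begin{proposition}\label{p:surface}
There are $\eta_1,c_1>0$ such that the following holds for all sufficiently small $h$. If $|E|=4\pi/3$ and $P(E)<\infty$, then $\Su(E)\le2\Tl(E)$. If in addition $E$ is centered and $|E\sd\Bl|\le\eta_1$, then
\[
\Su(E)\ge c_1\big(\Tl(E)+\Ds(E)\big).
\]
\end{proposition}

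We need two lemmas. The first says that a set concentrated near the sphere acts on $\dot H^1$ like a surface measure with an $L^2$ density.

\begin{lemma}\label{l:thin}
Let $|S|\le20$ and $D=\int_S\min\{1,||x|-1|\}\,dx$. Then
\begin{equation}\label{e:thin}
|S|\le CD^{1/2},\qquad\int_S|u|\,dx\le CD^{1/2}\|\nabla u\|
\end{equation}
for all $u\in L^6(\R^3)$ with $\nabla u\in L^2$. If $|E|=4\pi/3$, the same estimates hold with $S=E\sd\Omega_*$ and $D=\Ds(E)$.
\end{lemma}
\begin{proof}
Let $A=\{\frac12<|x|<\frac32\}$. Since $|S\setminus A|\le\min\{2D,20\}$, both $|S\setminus A|$ and $|S\setminus A|^{5/6}$ are at most $CD^{1/2}$. The H\"older and Sobolev inequalities settle this part of $S$.

For $\omega\in\Sp$, let $\ell(\omega)$ be the measure of $I_\omega=\{s>0:s\omega\in S\cap A\}$. We have $\int_{I_\omega}|s-1|\,ds\ge\ell(\omega)^2/4$, so $\|\ell\|_{L^2(\Sp)}^2\le CD$. This gives $|S\cap A|\le CD^{1/2}$. By the Sobolev inequality on each ray,
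\[
\int_{S\cap A}|u|\,dx\le C\int_{\Sp}\ell(\omega)\sup_{\frac12<s<\frac32}|u(s\omega)|\,dS\le CD^{1/2}\|u\|_{H^1(A)}\le CD^{1/2}\|\nabla u\|.
\]
The last assertion follows by the change of variables $\Phi$, which is uniformly bi-Lipschitz and maps $\Sp$ onto $\partial\Omega_*$.
\end{proof}

The second lemma concerns the round drop. Write $\xi_y=(x-y)/|x-y|$. For a set $F$ of finite perimeter and finite measure, put
\[
\tau_y(F)\coloneqq\int_{\partial^*F}(1-\nu_F\cdot\xi_y)\,dS=P(F)-\int_F\frac{2\,dx}{|x-y|}.
\]
The equality is the divergence theorem, justified by cutting off near $y$ and near infinity. We abbreviate $\tau=\tau_0(F)$ and
\[
\gamma=\gamma(F)\coloneqq\int(\chi_F-\chi_\Bl)\Big(2-\frac2{|x|}\Big)dx=\int_{F\sd\Bl}\Big|2-\frac2{|x|}\Big|\,dx.
\]

\begin{lemma}\label{l:round}
There are $\eta_0,c_0>0$ such that $|F\sd\Bl|\le\eta_0$ implies
\[
c_0(\tau+\gamma)\le\tau-\gamma+C\big(|F|-|\Bl|\big)^2+C\Big|\int_F\zeta\,dx\Big|^2.
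\]
\end{lemma}
\begin{proof}
Let $|F|=|\Bl_r|$ and $\delta=P(F)-4\pi r^2\ge0$. From the definitions,
\begin{equation}\label{e:deficit}
\delta=\tau-\gamma+\frac{8\pi}3(r^3-1)-4\pi(r^2-1)=\tau-\gamma+O\big((r-1)^2\big).
\end{equation}
In particular $\gamma\le\tau+C(r-1)^2$. In view of \eqref{e:deficit}, it is enough to show that
\begin{equation}\label{e:tau}
\tau\le C\delta+C\Big|\int_F\zeta\,dx\Big|^2.
\end{equation}
Since $\tau\le2P(F)\le2\delta+C$, we may assume that $\delta$ is smaller than any prescribed absolute constant. Lemma \ref{l:FJ} provides $y$ with
\[
|F\sd\Bl_r(y)|^2+\tau_y(F)\le C\delta.
\]
If $\eta_0$ and $\delta$ are small, then $|y|+|r-1|\le\frac18$. Thus $\zeta(x)=x$ on $\Bl_r(y)$, and
\begin{equation}\label{e:y}
|y|\le C\Big|\int_{\Bl_r(y)}\zeta\,dx\Big|\le C\Big|\int_F\zeta\,dx\Big|+C\delta^{1/2}.
\end{equation}

To move the center from $y$ to $0$, we must bound the perimeter near the origin. First,
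\[
\tau_y(F)-\delta=\int_{F\sd\Bl_r(y)}\Big|\frac2{|x-y|}-\frac2r\Big|\,dx\ge c\,|\Bl_{1/2}\setminus F|.
\]
Next, take $\psi\in C_c^1(\Bl_{1/2})$ with $0\le\psi\le1$ and $\psi=1$ on $\Bl_{1/4}$. Since $\dive\xi_y\ge0$,
\begin{align*}
P(F;\Bl_{1/4})&\le\tau_y(F)+\int_{\partial^*F}\psi\,\xi_y\cdot\nu_F\,dS=\tau_y(F)-\int_{\R^3\setminus F}\dive(\psi\xi_y)\,dx\\
&\le\tau_y(F)+C|\Bl_{1/2}\setminus F|\le C\delta.
\end{align*}
Outside $\Bl_{1/4}$ we have $|\xi_y-\xi_0|\le8|y|$. Therefore
\[
\tau=\frac12\int_{\partial^*F}|\nu_F-\xi_0|^2dS\le2\tau_y(F)+64|y|^2P(F)+4P(F;\Bl_{1/4}),
\]
and \eqref{e:tau} follows from \eqref{e:y}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:surface}]
The divergence theorem gives $P(E)=\Tl(E)+\int_E\dive\xi\,dx$ and $P(\Omega_*)=\int_{\Omega_*}\dive\xi\,dx$. Since $|E|=|\Omega_*|$,
\begin{equation}\label{e:calib}
\Su(E)=\Tl(E)-\int(\chi_E-\chi_{\Omega_*})f\,dx,\qquad f\coloneqq p_0+\tfrac12|W|^2-\dive\xi.
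\end{equation}
Let $F=\Phi^{-1}(E)$. We compare the two terms in \eqref{e:calib} with $\tau=\tau_0(F)$ and $\gamma=\gamma(F)$.

\textbf{Step 1.} Put $M=D\Phi^{-\top}$. For almost every $x\in\partial^*F$,
\[
\nu_E(\Phi(x))=\frac{M\nu_F}{|M\nu_F|},\qquad\xi(\Phi(x))=\frac{M\xi_0}{|M\xi_0|},
\]
and the area element is multiplied by $J|M\nu_F|=1+O(h)$. The map $n\mapsto Mn/|Mn|-n$ has Lipschitz constant $O(h)$ on $\Sp$. Hence
\begin{equation}\label{e:tilt}
|\Tl(E)-\tau|\le Ch\,\tau.
\end{equation}

\textbf{Step 2.} Consider $r_h=J\,(f\circ\Phi)-(2-2/|x|)$. Outside the annulus $\{\frac12<|x|<2\}$, it equals $p_0-2+\frac12|W|^2$. By \eqref{e:small} and \eqref{e:W}, it is therefore Lipschitz on all of $\R^3$, with $\|r_h\|_{W^{1,\infty}}\le Ch$. It vanishes on $\Sp$, because $f=0$ on $\partial\Omega_*$ by \eqref{e:equil}. Since
\begin{equation}\label{e:weights}
\min\{1,||x|-1|\}\le\Big|2-\frac2{|x|}\Big|,
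\end{equation}
we obtain $|r_h|\le Ch\,|2-2/|x||$. A change of variables gives
\[
\Big|\int(\chi_E-\chi_{\Omega_*})f\,dx-\gamma\Big|\le Ch\,\gamma.
\]
Together with \eqref{e:calib} and \eqref{e:tilt}, this shows that
\begin{equation}\label{e:compare}
|\Su(E)-(\tau-\gamma)|\le Ch(\tau+\gamma).
\end{equation}
For small $h$, the upper bound $\Su(E)\le2\Tl(E)$ follows.

\textbf{Step 3.} Suppose that $E$ is centered and $|E\sd\Bl|\le\eta_1$. If $\eta_1$ and $h$ are small, then $|F\sd\Bl|\le\eta_0$. The volume and centering conditions on $E$ and $\Omega_*$ read
\[
\int(\chi_F-\chi_\Bl)J\,dx=0,\qquad\int(\chi_F-\chi_\Bl)(\zeta\circ\Phi)J\,dx=0.
\]
By \eqref{e:small}, Lemma \ref{l:thin} and \eqref{e:weights},
\[
\big||F|-|\Bl|\big|+\Big|\int_F\zeta\,dx\Big|\le Ch|F\sd\Bl|\le Ch\gamma^{1/2}.
\]
Lemma \ref{l:round} and \eqref{e:compare} now give $\Su(E)\ge(c_0-Ch)(\tau+\gamma)$. Finally, $\Tl(E)+\Ds(E)\le C(\tau+\gamma)$ by \eqref{e:tilt} and \eqref{e:weights}.
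\end{proof}

\section{Estimates for the magnetic error terms}\label{s:error}

We next show that the field $b_2$ in \eqref{e:b} contributes only a small error to the helicity.

\begin{lemma}\label{l:error}
For small $h$ and every $(E,B)\in\St$,
\begin{align}
&\|b_2\|_{L^1}\le C(h\Ds)^{1/2},\qquad\|b_2\|^2+|\Hel(b_2,B_*)|\le Ch\Ds^{1/2},\label{e:err1}\\
&|\Hel(b)-\Hel(b_1)|\le Ch^{1/2}\Rel.\label{e:err2}
\end{align}
Consequently,
\begin{equation}\label{e:err3}
|\Hel(b)|\le C\Rel,\qquad|\Hel(B)-h|\le C(h\Rel)^{1/2}+C\Rel.
\end{equation}
\end{lemma}
\begin{proof}
Let $S=E\sd\Omega_*$, so that $|b_2|\le Ch^{1/2}\chi_S$. The bounds \eqref{e:err1} follow from $|S|\le C\Ds^{1/2}$ and $\|\BS B_*\|_{L^\infty}\le Ch^{1/2}$.

For the mixed term in $\Hel(b)$, we apply \eqref{e:thin} to $u=\BS b_1$ and obtain
\[
|\Hel(b_1,b_2)|\le Ch^{1/2}\int_S|\BS b_1|\,dx\le C(h\Ds)^{1/2}\|b_1\|.
\]
For the term $\Hel(b_2)$, we use the cross product in \eqref{e:kernel}. By \eqref{e:W},
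\[
|W(x)\times W(y)|=|W(x)\times(W(y)-W(x))|\le Ch|x-y|.
\]
With $u=(-\Delta)^{-1}\chi_S$, it follows that
\[
|\Hel(b_2)|\le Ch\iint_{S\times S}\frac{dx\,dy}{4\pi|x-y|}=Ch\|\nabla u\|^2.
\]
By \eqref{e:thin} again, $\|\nabla u\|^2=\int_Su\,dx\le C\Ds^{1/2}\|\nabla u\|$. Hence $|\Hel(b_2)|\le Ch\Ds$, and \eqref{e:err2} is proved.

Finally, \eqref{e:HLS} gives $|\Hel(b_1)|\le C\|b_1\|^2$ and $|\Hel(b_1,B_*)|\le Ch^{1/2}\|b_1\|$. We deduce \eqref{e:err3} from these bounds and the expansion
\begin{equation}\label{e:expand}
\Hel(B)-h=2\Hel(b,B_*)+\Hel(b).\qedhere
\end{equation}
\end{proof}

\section{Closing the estimates and proofs of the main theorems}\label{s:close}

We combine the energy and the helicity into the functional
\begin{equation}\label{e:G}
\Ly(E,B)\coloneqq\En(E,B)-\En_*-\frac\lambda2\big(\Hel(B)-h\big)+\frac1h\big(\Hel(B)-h\big)^2,
\end{equation}
which is invariant under rigid motions.

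\begin{proposition}\label{p:main}
There are $h_0,c,C>0$ such that, for $0<h\le h_0$ and every $(E,B)\in\St$,
\begin{equation}\label{e:main}
c\,\dd(E,B)^2\le\Ly(E,B)\le C\Big(\dd(E,B)^2+\frac{\dd(E,B)^4}{h}\Big).
\end{equation}
If $\Hel(B)=h$, the quartic term can be omitted.
\end{proposition}
\begin{proof}
By Proposition \ref{p:surface} and \eqref{e:err3}, the right side of \eqref{e:identity} is at most $C\Rel$, and the last term of \eqref{e:G} is at most $C(\Rel+\Rel^2/h)$. Taking the infimum over rigid motions proves both upper bounds.

Suppose that the lower bound fails for every choice of $h_0$ and $c$. Then there are $h_n\to0$ and $(E_n,B_n)\in\St$ with
\begin{equation}\label{e:contra}
\Ly(E_n,B_n)<\frac1n\dd(E_n,B_n)^2,
\end{equation}
where $\Ly$ and $\dd$ are formed with $h=h_n$. We drop the index $n$, and all limits below are taken as $n\to\infty$.

\textbf{Step 1.} We fix the position of the drop. Since $\En_*\le4\pi+Ch$ and $-\frac\lambda2z+z^2/h\ge-Ch$ for all $z\in\R$, we have $\Ly\ge\En(E,B)-4\pi-Ch$. On the other hand, $\dd^2\le C(1+\En(E,B))$ by \eqref{e:rel}. Hence \eqref{e:contra} implies $\limsup\En(E,B)\le4\pi$, and so $P(E)\to4\pi$. By Lemma \ref{l:FJ}, we may translate so that $|E\sd\Bl|\to0$. For $|a|\le1$,
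\[
\int_E\zeta(x-a)\,dx=-\frac{4\pi}3a+O(|E\sd\Bl|).
\]
By Brouwer's theorem, the left side vanishes at some $a=O(|E\sd\Bl|)$. After a second translation, $E$ is centered and still $|E\sd\Bl|\to0$.

\textbf{Step 2.} We fix the orientation. For a field $f$, define $m(f)\in\R^3$ by
\[
m(f)\cdot a=\int_{\Bl_{1/2}}f\cdot U_a\,dx,\qquad a\in\R^3.
\]
The linear map $m$ is bounded on $L^1$ and on $L^2$, and $m(g_*f)=g\,m(f)$ for rotations $g$. The form $m(U_a)\cdot a'$ is positive definite and invariant under rotations, so $m(U_a)=ka$ with a constant $k>0$. Also, $m(B_*)\in\R e_3$ because $B_*$ is axisymmetric. We rotate $(E,B)$ about the origin so that
\begin{equation}\label{e:orient}
m(B)\in[0,\infty)\,e_3.
\end{equation}
This preserves the conclusions of Step 1.

\textbf{Step 3.} We identify the perturbation to leading order. Let $s=\|b_1\|$. In the chosen position, $\Ly<\Rel/n$. Using Lemma \ref{l:identity}, Proposition \ref{p:surface} and \eqref{e:err2}, we obtain for large $n$
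\begin{equation}\label{e:reduced}
\frac{c_1}2(\Tl+\Ds)+\frac12s^2-\frac\lambda2\Hel(b_1)+\frac1h\big(\Hel(B)-h\big)^2<\Big(\frac1n+Ch^{1/2}\Big)s^2.
\end{equation}
The strict inequality excludes $s=0$. Since $|\Hel(b_1)|\le Cs^2$, it also gives $\Rel\le Cs^2$.

Along a subsequence, $b_1/s\rightharpoonup\beta$ in $L^2$, with $\|\beta\|\le1$. As $|E\sd\Bl|\to0$, the field $\beta$ vanishes outside $\Bl$. It is solenoidal in $\R^3$, because $b_1+b_2$ is solenoidal and $\|b_2\|_{L^1}/s\le Ch^{1/2}\to0$. By Lemma \ref{l:hel}(3), $\Hel(b_1)/s^2\to\Hel(\beta)$. Dividing \eqref{e:reduced} by $s^2/2$, we find
\[
1-\lambda_0\Hel(\beta)+2\limsup\frac{(\Hel(B)-h)^2}{hs^2}\le0.
\]
By Lemma \ref{l:ball}, $\lambda_0\Hel(\beta)\le\|\beta\|^2\le1$. Equality must therefore hold throughout, and
\begin{equation}\label{e:limit}
\beta=U_a\ \text{ with }|a|=1,\qquad\Hel(B)-h=o(s\eps^{1/2}),
\end{equation}
where $\eps=\lambda h$ as before. Since $m(b)\in\R e_3$ and $m(b)/s\to ka$, we conclude that $\beta=\pm U$.

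\textbf{Step 4.} We exclude both signs. By \eqref{e:err1}, \eqref{e:err2}, Lemma \ref{l:hel}(3) and the convergence $\eps^{-1/2}B_*\to U$,
\[
\frac{\Hel(b,B_*)}{s\eps^{1/2}}\to\Hel(\beta,U)=\pm\frac1{\lambda_0},\qquad\frac{\Hel(b)}{s^2}\to\frac1{\lambda_0}.
\]
We insert these limits in \eqref{e:expand} and use \eqref{e:limit}. The result is
\[
\pm2+(1+o(1))\,\frac{s}{\eps^{1/2}}=o(1).
\]
Thus $\beta=-U$ and $s/\eps^{1/2}\to2$. But then
\[
\frac{m(B)}{\eps^{1/2}}=\frac{m(B_*)}{\eps^{1/2}}+\frac s{\eps^{1/2}}\,\frac{m(b)}s\to ke_3-2ke_3=-ke_3,
\]
which contradicts \eqref{e:orient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The two statements are Propositions \ref{p:compact} and \ref{p:EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
If $\Hel(B)=h$, then $\Ly(E,B)=\En(E,B)-\En_*$. Proposition \ref{p:main} shows that $e(h)=\En_*$ and that \eqref{e:quant} holds.

Let $(E,B)$ be any ground state of helicity $h$. Then $\dd(E,B)=0$. By \eqref{e:controls}, there are rigid motions $g_n$ with $|g_nE\sd\Omega_*|\to0$ and $\|(g_n)_*B-B_*\|\to0$. Their translation parts are bounded, since otherwise $|g_nE\cap\Omega_*|\to0$ along a subsequence. Any limit point $g$ maps $(E,B)$ to $(\Omega_*,B_*)$. The remaining properties were established in Proposition \ref{p:smooth}.
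\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose that (1) fails for some $h$ and $\eta$. Then there are solutions satisfying the hypothesis with $\delta=1/n$, and times $t_n$ at which the conclusion fails. Let $(E_n,v_n,B_n)$ be the state at time $t_n$. By Lemma \ref{l:cons},
\[
\Hel(B_n)\to h,\qquad\tfrac12\|v_n\|^2+\En(E_n,B_n)\le e(h)+\tfrac1n.
\]
By Theorem \ref{t:1}, a subsequence of $(E_n,B_n)$ converges, after translations, to a ground state in the sense of \eqref{e:conv}. In particular $\En(E_n,B_n)\to e(h)$, so $\|v_n\|\to0$. Translates of ground states are ground states, and we have a contradiction.

For (2), Lemma \ref{l:cons} shows that $\frac12\|v(t)\|^2+\Ly(\Omega_t,B(t))$ is constant. We apply the lower bound in \eqref{e:main} at time $t$ and the upper bound at time $0$.
\end{proof}

\section{Further discussion of the ground states}\label{s:discuss}

The drop of Theorem \ref{t:2} also solves the minimization problem of \cite{Hao} in three dimensions, with reference configuration $(\Omega_*,B_*)$. Indeed, let $\Psi$ be a smooth embedding of $\overline{\Omega_*}$ with $\det D\Psi=1$. Its image is simply connected, so the helicity of $\Psi_*B_*$ can be computed with any vector potential on the image. The computation in Lemma \ref{l:hel}(2) then gives $\Hel(\Psi_*B_*)=h$. Hence $\En(\Psi(\Omega_*),\Psi_*B_*)\ge\En_*$, with equality only for configurations congruent to $(\Omega_*,B_*)$.

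Our compactness lemma also gives existence for the helicity maximization problem of \cite{CDGT1} when only the volume and the perimeter are bounded. For a set $E$ of finite measure, let $\mu(E)$ be the supremum of $\Hel(B)$ over admissible fields that vanish outside $E$ and satisfy $\|B\|\le1$.

\begin{proposition}
For all $m,L>0$, the supremum of $\mu(E)$ over the sets with $|E|\le m$ and $P(E)\le L$ is attained.
\end{proposition}
\begin{proof}
The supremum $\bar\mu$ is positive, because small balls compete, and it is finite by \eqref{e:HLS}. Take competitors $E_n$ and fields with $\|B_n\|\le1$ and $\Hel(B_n)\to\bar\mu$, and apply Lemma \ref{l:split}. As in Proposition \ref{p:compact}, there is a largest ratio $\mu_1=\Hel(B^1)/\|B^1\|^2$. Then $\bar\mu=\sum_j\Hel(B^j)\le\mu_1\le\mu(E^1)$, and $E^1$ satisfies both constraints.
\end{proof}

The symmetry in Theorem \ref{t:2} is a consequence of minimality. It fails for general equilibria, even arbitrarily close to the round drop.

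\begin{proposition}
There are smooth solutions of \eqref{e:equil}, with arbitrarily small nonzero field and with boundary arbitrarily $C^3$-close to the unit sphere, whose domain is not axisymmetric.
\end{proposition}
\begin{proof}
Let $G$ be the rotation group of a regular tetrahedron. It has no invariant spherical harmonics of degree $1$ or $2$, and a one-dimensional space of them in degree $3$. The first positive zero of the spherical Bessel function $j_l$ increases strictly with $l$. By Lemma \ref{l:ball}, the first positive zero of $j_3$ is therefore a simple eigenvalue of the curl on $G$-invariant fields.

Steps 1 and 2 in the proof of Proposition \ref{p:smooth} used only the simplicity of the eigenvalue within the symmetry class and the absence of invariant harmonics of degree one. They give $G$-invariant solutions for small $\eps>0$, which are smooth by the same bootstrap. Suppose that such a domain had an axis of symmetry. The axis would pass through the centroid $0$, and since $G$ preserves no line, the domain would be a ball. By \eqref{e:equil}, $|B|$ would be constant on its boundary. A tangent field on a sphere has a zero, so this constant would be zero. This contradicts \eqref{e:virial}.
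\end{proof}

The regularity of the free boundary for large $h$ remains open. The argument of Proposition \ref{p:EL} uses outward variations and smooth deformations only, and it does not exclude thin tubes of liquid that carry magnetic flux.

\appendix
\section{Some known results}

\begin{lemma}[\cite{CK,CDGT1,CDGT2}]\label{l:ball}
For $\lambda>0$, the solutions of $\curl u=\lambda u$ in $\Bl$ with $u\cdot\nu=0$ on $\Sp$ are the linear combinations of the fields
\begin{equation}\label{e:CK}
\lambda\curl(xw)+\curl\curl(xw),\qquad w=j_l(\lambda|x|)\,Y(x/|x|),
\end{equation}
where $l\ge1$, $j_l(\lambda)=0$, and $Y$ is a spherical harmonic of degree $l$. The smallest such $\lambda$ is $\lambda_0$, and it occurs only for $l=1$. Let $U_a$ be the field \eqref{e:CK} with $\lambda=\lambda_0$ and $Y(\omega)=a\cdot\omega$, multiplied by a fixed constant so that $\|U_a\|=|a|$. Every admissible field $\beta$ vanishing outside $\Bl$ satisfies
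\[
\lambda_0\Hel(\beta)\le\|\beta\|^2,
\]
with equality if and only if $\beta=U_a$ for some $a\in\R^3$.
\end{lemma}

Formula \eqref{e:CK} shows that $g_*U_a=U_{ga}$ for rotations $g$, and that the trace of $U_a$ on $\Sp$ is a constant multiple of $a-(a\cdot\omega)\omega$. Every field $u$ as in the lemma satisfies $\dive(u\otimes u-\frac12|u|^2I)=0$. Testing this equation with $x$ gives
\begin{equation}\label{e:virial}
\int_{\Sp}|u|^2dS=\int_\Bl|u|^2dx.
\end{equation}
In particular,
\begin{equation}\label{e:trace}
|U_{e_3}(\omega)|^2=\frac3{8\pi}(1-\omega_3^2),\qquad\omega\in\Sp.
\end{equation}

\begin{lemma}[Schauder theory for the div--curl system, see \cite{ADN,BvW}]\label{l:divcurl}
Let $0<\alpha<1$. The curl is an isomorphism from the solenoidal fields in $C^{2,\alpha}(\overline\Bl)$ that are tangent to $\Sp$ onto the solenoidal fields in $C^{1,\alpha}(\overline\Bl)$. If $\Omega$ is a bounded $C^{k,\alpha}$ domain with $k\ge3$, and $u\in C^{2,\alpha}(\overline\Omega)$ satisfies $\curl u=\lambda u$, $\dive u=0$ and $u\cdot\nu=0$, then $u\in C^{k-1,\alpha}(\overline\Omega)$.
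\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{FJ}}]\label{l:FJ}
There is an absolute constant $C$ such that, for every set $F\subset\R^3$ of finite perimeter with $|F|=|\Bl_r|$, some $y\in\R^3$ satisfies
\[
r^{-4}|F\sd\Bl_r(y)|^2+\int_{\partial^*F}\Big|\nu_F(x)-\frac{x-y}{|x-y|}\Big|^2dS\le C\big(P(F)-4\pi r^2\big).
\]
\end{lemma}

\begin{thebibliography}{99}
\bibitem{Abe} K. Abe, \emph{Stability of Chandrasekhar's nonlinear force-free fields}, arXiv:2206.00899.
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.
\bibitem{Arn} V. I. Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.
\bibitem{BvW} J. Bolik and W. von Wahl, \emph{Estimating $\nabla u$ in terms of $\dive u$, $\curl u$, either $(\nu,u)$ or $\nu\times u$ and the topology}, Math. Methods Appl. Sci. \textbf{20} (1997), 737--744.
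\bibitem{CDGT1} J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, \emph{Isoperimetric problems for the helicity of vector fields and the Biot--Savart and curl operators}, J. Math. Phys. \textbf{41} (2000), 5615--5641.
\bibitem{CDGT2} J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, \emph{The spectrum of the curl operator on spherically symmetric domains}, Phys. Plasmas \textbf{7} (2000), 2766--2775.
\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.
\bibitem{CK} S. Chandrasekhar and P. C. Kendall, \emph{On force-free magnetic fields}, Astrophys. J. \textbf{126} (1957), 457--460.
\bibitem{CDG} P. Constantin, T. D. Drivas and D. Ginsberg, \emph{Flexibility and rigidity of free boundary MHD equilibria}, Nonlinearity \textbf{35} (2022), 2363--2384.
\bibitem{DV} G. De Philippis and B. Velichkov, \emph{Existence and regularity of minimizers for some spectral functionals with perimeter constraint}, Appl. Math. Optim. \textbf{69} (2014), 199--231.
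\bibitem{EGP} A. Enciso, W. Gerner and D. Peralta-Salas, \emph{Optimal convex domains for the first curl eigenvalue}, arXiv:2202.09204.
\bibitem{ELP} A. Enciso, A. Luque and D. Peralta-Salas, \emph{MHD equilibria with nonconstant pressure in nondegenerate toroidal domains}, J. Eur. Math. Soc. \textbf{27} (2025).
\bibitem{FH} J. Fischer and S. Hensel, \emph{Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 967--1087.
\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.
\bibitem{Ger1} W. Gerner, \emph{Existence of optimal domains for the helicity maximisation problem among domains satisfying a uniform ball condition}, arXiv:2305.13642.
\bibitem{Ger2} W. Gerner, \emph{Non-optimal domains for the helicity maximisation problem}, arXiv:2510.20533.
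\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, \emph{Existence and stability for a non-local isoperimetric model of charged liquid drops}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 1--36.
\bibitem{GLZ} X. Gu, C. Luo and J. Zhang, \emph{Local well-posedness of the free-boundary incompressible magnetohydrodynamics with surface tension}, J. Math. Pures Appl. \textbf{182} (2024), 31--115.
\bibitem{Hao} C. Hao, \emph{Free boundary MHD equilibria with surface tension}, arXiv:2611.33901.
\bibitem{HL} C. Hao and T. Luo, \emph{A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 805--847.
\bibitem{Jul} V. Julin, \emph{Isoperimetric problem with a Coulomb repulsive term}, Indiana Univ. Math. J. \textbf{63} (2014), 77--89.
\bibitem{KM} H. Kn\"upfer and C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: the general case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.
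\bibitem{LA} P. Laurence and M. Avellaneda, \emph{On Woltjer's variational principle for force-free fields}, J. Math. Phys. \textbf{32} (1991), 1240--1253.
\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.
\bibitem{LX} S. Liu and Z. Xin, \emph{On the free boundary problems for the ideal incompressible MHD equations}, Calc. Var. Partial Differential Equations \textbf{64} (2025).
\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{RB} M. N. Rosenbluth and M. N. Bussac, \emph{MHD stability of spheromak}, Nuclear Fusion \textbf{19} (1979), 489--498.
\bibitem{Tay} J. B. Taylor, \emph{Relaxation of toroidal plasma and generation of reverse magnetic fields}, Phys. Rev. Lett. \textbf{33} (1974), 1139--1141.
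\bibitem{Wol} L. Woltjer, \emph{A theorem on force-free magnetic fields}, Proc. Natl. Acad. Sci. USA \textbf{44} (1958), 489--491.
\end{thebibliography}

\end{document}
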